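\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\title[Complete Einstein locally conformal calibrated $G_2$-structures]{Complete Einstein locally conformal calibrated $G_2$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{corol}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\W}{\wedge}
\newcommand{\f}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\SU}{{\rm SU}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
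\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\av}{av}

\begin{document}

\begin{abstract}
We show that a locally conformal calibrated $G_2$-structure inducing a complete Einstein metric satisfies
$\Scal\leq-\frac1{10}\|[\tau_1]\|^2$, where $\|[\tau_1]\|$ is the stable norm of the class of the Lee form.
This strengthens the inequality $\Scal\leq0$ proved by Fino and Raffero on compact manifolds, and it implies that every
complete Ricci-flat structure of this type is globally conformal to a calibrated one.
We prove that such a Ricci-flat structure is parallel if the volume growth is at most quartic, or if the torsion belongs to $L^p$
for some $p\leq\frac72$, or if the torsion is $o(r^{-2})$. The last two conditions are optimal: on $\Lambda^2_-\CP^2$ we obtain
complete, Ricci-flat, non-parallel, locally conformal calibrated $G_2$-structures whose torsion is $O(r^{-2})$ and belongs to $L^p$ for all $p>\frac72$.
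\end{abstract}

\maketitle

\section{Introduction}

A $G_2$-structure on a $7$-manifold $M$ is given by a positive $3$-form $\f$, which determines a Riemannian metric $g_\f$.
It is {\it parallel} if $\nabla\f=0$, and then $g_\f$ is Ricci-flat. It is {\it calibrated} if $d\f=0$, and
{\it locally conformal calibrated} if $d\f=3\tau_1\W\f$ for a $1$-form $\tau_1$, the {\it Lee form}, which is necessarily closed.
We call $\f$ Einstein, Ricci-flat or complete when $g_\f$ has the corresponding property.

Bryant \cite{Br} and Cleyton and Ivanov \cite{CI} proved that Einstein calibrated $G_2$-structures on compact manifolds are parallel,
and Payne \cite{Pa} extended this to complete manifolds. The locally conformal calibrated case was first considered by Fino and Raffero \cite{FR}.
They showed that an Einstein structure of this type on a compact manifold has $\Scal(g_\f)\leq0$, they gave complete homogeneous examples with
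negative scalar curvature, and they pointed out the lack of Ricci-flat examples. An incomplete Ricci-flat example, a cone over a twistor space, appeared in \cite{FR2}.
Further Einstein $G_2$-structures with torsion on warped products can be found in \cite{CI2,MU}.

In this paper we study Einstein locally conformal calibrated $G_2$-structures assuming only that the metric is complete.
The identities we need are collected in Section \ref{prelim}.

In Section \ref{complete}, we prove that
$$
\Scal(g_\f)\leq-\frac1{10}\,\|[\tau_1]\|^2,\qquad\text{where}\quad \|[\tau_1]\|:=\sup_\gamma\frac1{L(\gamma)}\left|\int_\gamma\tau_1\right|
$$
and $\gamma$ ranges over the closed curves of positive length $L(\gamma)$. In particular, the Lee form of a complete Ricci-flat structure is exact.
We also obtain a universal $L^4$ bound for the torsion on geodesic balls. No assumption is made on the sectional curvature, on the volume or on the behaviour of $\f$ at infinity.

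In Section \ref{rigidity}, we consider the borderline case $\Scal(g_\f)=0$. We show that $\f$ is parallel if the volume of balls is $O(r^4)$,
or if the torsion is in $L^p$ for some $p\leq\frac72$, or if the torsion is $o(r^{-2})$.

In view of Payne's theorem, one might expect that none of these extra conditions is needed. In the last section, we show that this is false.
The complete Ricci-flat metrics with generic holonomy constructed by Chi \cite{Chi} on $\Lambda^2_-\CP^2$ turn out to be induced by locally conformal
calibrated $G_2$-structures, and the decay of their torsion shows that both the exponent $\frac72$ and the rate $r^{-2}$ are optimal.
As far as we know, these are the first complete Ricci-flat examples which are not parallel.
They have volume growth $r^7$, and we do not know whether examples with slower growth exist. We do not claim that the constant $\frac1{10}$ is optimal,
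and we do not address the existence of compact examples with negative scalar curvature.

The starting point of the proofs is Bryant's computation of $d(\tau_2^3)$ in \cite{Br}. We combine it with other divergence identities,
weighted by powers of the local conformal factor, in the spirit of the method of Gidas and Spruck \cite{GS} for semilinear equations.

\section{Preliminaries on locally conformal calibrated $G_2$-structures}\label{prelim}

All manifolds are connected. We follow the conventions of \cite{Br,LW}, so that in an adapted orthonormal coframe
$$
\f=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}.
$$
We write $g=g_\f$, $\psi=*\f$ and $\Delta=\dv\nabla$, we identify vectors with $1$-forms, and we sum over repeated indices.
The forms $e^{i_1\ldots i_k}$, $i_1<\dots<i_k$, are orthonormal, while $\la S,S'\ra=S_{ij}S'_{ij}$ for symmetric tensors. The traceless part of $S$ is $S_0$.
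The cross product $(U\times V)_i=\f_{ijk}U_jV_k$ satisfies $|U\times V|^2+\la U,V\ra^2=|U|^2|V|^2$.
Bryant's map $\ii(S)=2S_{ij}\,e^i\W i_{e_j}\f$ sends traceless symmetric tensors to $\Lambda^3_{27}$, and for such tensors
\begin{equation}\label{imap}
|\ii(S)|^2=8|S|^2,\qquad \la i_U\f,i_V\ii(S)\ra=4S(U,V).
\end{equation}

Let $\f$ be locally conformal calibrated. Its torsion forms $\al:=\tau_1$ and $\tau:=\tau_2\in\Lambda^2_{14}$ are defined by
$$
d\f=3\al\W\f,\qquad d\psi=4\al\W\psi+\tau\W\f,
$$
and one has (see \cite{Br} and \cite[Section 2]{LW})
\begin{gather}
\nabla_i\f_{jkl}=T_{im}\psi_{mjkl},\qquad T=-\tfrac12\tau-i_\al\f,\label{torsion}\\
\Scal(g)=-12\dv\al+30|\al|^2-\tfrac12|\tau|^2.\label{scal}
\end{gather}
We call $T$ the {\it torsion}. Its norm is comparable to $|\al|+|\tau|$.
Recall also that $\f_{ijk}\tau_{jk}=0$, $\psi_{ijkl}\tau_{kl}=-2\tau_{ij}$ and $\psi_{ijkl}\f_{mkl}=4\f_{mij}$.

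For a symmetric tensor $S$, define the vector $Q(S)_j=\f_{jmk}S_{mi}\tau_{ik}$. For a vector $U$, let $B_U$ be the symmetric tensor
such that $\la S,B_U\ra=\la Q(S),U\ra$ for all $S$. It is traceless, since $Q(g)=0$. We set
\begin{gather*}
A_{ij}=\tau_{ik}\tau_{jk},\qquad N=(\al\otimes\al)_0,\qquad \beta=i_\al\tau,\qquad v=\tfrac16*(\tau^3),\\
t=|\tau|^2,\qquad a=|\al|^2,\qquad b=|\beta|^2=A(\al,\al),\qquad c=\la\al,v\ra.
\end{gather*}

\begin{lemma}\label{algebra}
We have $*(\tau\W\tau)=-\frac t7\f+\frac12\ii(A_0)$, $|v|^2\leq\frac1{54}t^3$ and
\begin{gather*}
|A_0|^2=\tfrac37t^2,\qquad |N|^2=\tfrac67a^2,\qquad \la A_0,N\ra=b-\tfrac27ta,\\
Q(A_0)=6v,\qquad Q(N)=\al\times\beta,\qquad Q(B_U)=2tU-\tfrac52AU.
\end{gather*}
\end{lemma}

\begin{proof}
Conjugating $\tau$ into a Cartan subalgebra of $\mathfrak g_2$, we may assume that $\tau=\lambda_1e^{23}+\lambda_2e^{45}+\lambda_3e^{67}$ with $\sum\lambda_i=0$. Then
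$$
A={\rm diag}(0,\lambda_1^2,\lambda_1^2,\lambda_2^2,\lambda_2^2,\lambda_3^2,\lambda_3^2),\qquad v=\lambda_1\lambda_2\lambda_3\,e_1,
$$
and all the assertions but the last follow from $\sum\lambda_i^2=t$, $\sum\lambda_i^3=3\lambda_1\lambda_2\lambda_3$, $\sum\lambda_i^4=\frac12t^2$ and the definitions.
The quadratic form $U\mapsto|B_U|^2$ is invariant under the maximal torus, hence diagonal. One computes $|B_{e_1}|^2=2t$ and
$|B_{e_2}|^2=\frac12\lambda_1^2+(\lambda_2-\lambda_3)^2=2t-\frac52\lambda_1^2$, and similarly for the other basis vectors.
\end{proof}

From now on $\f$ is Einstein, and we write
$$
\Ric(g)=6\sigma g,\qquad \Scal(g)=42\sigma,\qquad K=(\nabla\al+\al\otimes\al)_0.
$$
By \eqref{scal},
\begin{equation}\label{hess}
\dv\al=\tfrac52a-\tfrac1{24}t-\tfrac72\sigma,\qquad \nabla\al=K-\al\otimes\al+\left(\tfrac12a-\tfrac1{168}t-\tfrac12\sigma\right)g.
\end{equation}

\begin{lemma}\label{divs}
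The following identities hold:
\begin{align}
\dv v&=3c+\tfrac17t^2-5\la K,A_0\ra,\label{divv}\\
\dv\left(A-\tfrac12tg\right)&=5A\al-t\al-3v+5Q(K),\label{divA}\\
\dv\left(K+\tfrac1{28}tg\right)&=5K\al-\tfrac1{14}t\al.\label{divK}
\end{align}
Moreover, the vector field
$$
Y=Q(K)+10K\al+\tfrac12A\al-\tfrac17t\al+4\al\times\beta
$$
satisfies $\dv Y=0$ and $\dv(\al\times\beta)=-\la\al,Y\ra$.
\end{lemma}

\begin{proof}
By \cite[Section 4.6]{Br}, a calibrated $G_2$-structure satisfies $d*\tau=0$, $\Scal=-\frac12t$ and
$$
d\tau=\tfrac3{14}t\f+\tfrac12*(\tau\W\tau)-\tfrac12\ii(\Ric_0)=\tfrac17t\f+\ii\left(\tfrac14A_0-\tfrac12\Ric_0\right).
$$
Locally $\al=df$, and we apply these formulas to the calibrated structure $e^{-3f}\f$. Its metric is $e^{-2f}g$, its torsion form is $e^{-f}\tau$,
its scalar curvature is $-\frac12e^{2f}t$ and, as $g$ is Einstein, its traceless Ricci tensor is $5K$. We get
\begin{equation}\label{dtau}
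\nabla_i\tau_{ij}=4\beta_j,\qquad d\tau=\al\W\tau+\tfrac17t\f+\ii\left(\tfrac14A_0-\tfrac52K\right).
\end{equation}
The contracted Bianchi identity of $e^{-2f}g$ reads $\dv K-5K\al=-\frac1{28}(dt+2t\al)$, which is \eqref{divK}.
By \eqref{imap}, \eqref{dtau} and Lemma \ref{algebra},
$$
2\dv v=\la d\tau,*(\tau\W\tau)\ra=6c-\tfrac17t^2+\la A_0,A_0-10K\ra,
$$
which is \eqref{divv}. Next, $(\dv A)_j=4(A\al)_j+\tau_{ik}\nabla_i\tau_{jk}$, and \eqref{divA} follows from
$$
\tau_{ik}\nabla_i\tau_{jk}=\tfrac12\nabla_jt-\la\tau,i_{e_j}d\tau\ra
=\tfrac12\nabla_jt-\left(t\al-A\al+2Q\left(\tfrac14A_0-\tfrac52K\right)\right)_j.
$$
Finally, we claim that $Y_m=\nabla_j(\f_{mjk}\beta_k)$. This implies the last two assertions, because $Y$ is then the divergence of a $2$-form and $\nabla\al$ is symmetric.
From \eqref{torsion} and \eqref{hess} we have
$$
(\nabla_j\f_{mjk})\beta_k=(A\al+4\al\times\beta)_m,\qquad \f_{mjk}(\nabla_j\al_i)\tau_{ik}=(Q(K)-\al\times\beta)_m.
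$$
Differentiating $\f_{mjk}\tau_{jk}=0$ gives $\f_{mjk}\nabla_\al\tau_{jk}=(A\al)_m$. Hence, by \eqref{imap} and \eqref{dtau},
$$
\f_{mjk}\al_i\nabla_j\tau_{ik}=\tfrac12(A\al)_m-\la i_{e_m}\f,i_\al d\tau\ra=\left(-\tfrac12A\al-\tfrac17t\al+\al\times\beta+10K\al\right)_m.
$$
The sum of these three terms is $Y_m$.
\end{proof}

For $k\in\R$ and a vector field $X$, put $D_kX=\dv X+k\la\al,X\ra$. If $\al=df$, then $\dv(e^{kf}X)=e^{kf}D_kX$. Consider the vector fields
$$
X_1=v,\quad X_2=A\al-\tfrac12t\al,\quad X_3=a\al,\quad X_4=K\al+\tfrac1{28}t\al,\quad X_5=\al\times\beta.
$$
Lemma \ref{divs} and \eqref{hess} give
\begin{equation}\label{table}
\begin{aligned}
D_kX_1&=-5\la K,A_0\ra+\tfrac17t^2+(k+3)c,\\
D_kX_2&=\la K,A_0+5B_\al\ra+\tfrac1{112}t^2-\tfrac{2k+5}4ta+(k+4)b-3c+\tfrac34\sigma t,\\
D_kX_3&=2\la K,N\ra-\tfrac3{56}ta+\left(k+\tfrac32\right)a^2-\tfrac92\sigma a,\\
D_kX_4&=|K|^2+(k+4)\la K,N\ra-\tfrac1{672}t^2+\tfrac{2k+1}{56}ta-\tfrac18\sigma t,\\
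D_kX_5&=-\la K,10N+B_\al\ra+\tfrac17ta-\tfrac12b.
\end{aligned}
\end{equation}

\section{Einstein locally conformal calibrated $G_2$-structures on complete manifolds}\label{complete}

The aim of this section is to bound the Lee class and the torsion of a complete Einstein locally conformal calibrated $G_2$-structure.
We first single out two combinations of the identities \eqref{table} which have a sign, namely those given by
$$
X_+=3X_1+7X_2+63X_3+32X_4+35X_5,\qquad X_-=\tfrac1{25}X_1+\tfrac1{20}X_2-\tfrac54X_3+X_4.
$$
Since $D_{-2}(Y-2X_5)=0$ by Lemma \ref{divs}, the vector field
$$
Z=X_--\tfrac1{10}(Y-2X_5)=\tfrac1{25}v+\tfrac1{40}t\al-\tfrac54a\al-\tfrac15\al\times\beta-\tfrac1{10}Q(K)
$$
satisfies $D_{-2}Z=D_{-2}X_-$. The letters $C$ and $\ep$ denote positive constants which may change from line to line. They are universal unless otherwise stated.

\begin{lemma}\label{pointwise}
\hfill
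\begin{enumerate}
\item[(i)] If $V$ is a tangent vector and $\ell\geq\max\{|V|,40\sqrt{|\sigma|}\}$, and $\sigma\leq0$, then
$$
D_{-2}Z-\la V,Z\ra+\ell^2\left(a-\tfrac1{12}t+\la V,\al\ra\right)+\tfrac54\ell^4\geq\ep\left(|K|^2+|T|^4\right).
$$
\item[(ii)] Both $D_{-2}X_-$ and $D_4X_+$ are bounded below by $\ep(|K|^2+|T|^4)-C\sigma^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Set $E=-\frac3{20}A_0-\frac12N+\frac14B_\al$. By \eqref{table},
$$
D_{-2}Z=|K|^2+\la K,E\ra+\tfrac{157}{33600}t^2+\tfrac1{1120}ta+\tfrac58a^2+\tfrac1{10}b-\tfrac{11}{100}c+\sigma\left(\tfrac{45}8a-\tfrac7{80}t\right).
$$
We complete the square in $K$, using Lemma \ref{algebra}. The left-hand side of the inequality becomes
\begin{align*}
&\left|K+\tfrac12E+\tfrac1{20}B_V\right|^2+\tfrac{19}{8400}t^2-\tfrac{11}{560}ta+\tfrac47a^2+\tfrac{13}{128}b+\tfrac1{400}c+\sigma\left(\tfrac{45}8a-\tfrac7{80}t\right)\\
&\quad+\left\la V,\tfrac1{200}v+\tfrac1{32}A\al+\tfrac9{40}\al\times\beta\right\ra-q\la V,\al\ra\\
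&\quad-\tfrac1{200}t|V|^2+\tfrac1{160}A(V,V)+\ell^2\left(a-\tfrac1{12}t\right)+\tfrac54\ell^4,
\end{align*}
where $q=\frac1{20}t-\frac54a-\ell^2$. As $A\geq0$ and $|v|\leq\frac17t^{3/2}$, the inequality between the arithmetic and geometric means gives
\begin{align*}
\tfrac1{400}|c|&\leq\tfrac1{28000}t^2+\tfrac1{1120}ta,&
\tfrac1{200}|\la V,v\ra|&\leq\tfrac1{11200}t^2+\tfrac1{700}t\ell^2,\\
\tfrac1{32}|A(V,\al)|&\leq\tfrac1{160}A(V,V)+\tfrac5{128}b,&
\tfrac9{40}|\la V,\al\times\beta\ra|&\leq|V\times\al|^2+\tfrac{81}{6400}b,\\
|q\la V,\al\ra|&\leq\la V,\al\ra^2+\tfrac14q^2,&
\tfrac{45}8|\sigma|a\leq\tfrac1{250}a\ell^2&\leq\tfrac1{2500}a^2+\tfrac1{100}\ell^4.
\end{align*}
We insert these bounds, together with $|V\times\al|^2+\la V,\al\ra^2\leq a\ell^2$ and $-\sigma t\geq0$. The remaining coefficient of $b$ is positive, and
\begin{gather*}
\tfrac{19}{8400}-\tfrac1{1600}-\tfrac1{28000}-\tfrac1{11200}>\tfrac3{2000},\qquad -\tfrac{11}{560}+\tfrac1{32}-\tfrac1{1120}>\tfrac1{100},\\
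\tfrac47-\tfrac{25}{64}-\tfrac1{2500}>\tfrac9{50},\qquad \tfrac1{200}+\tfrac1{700}+\tfrac1{12}-\tfrac1{40}<\tfrac{13}{200}.
\end{gather*}
Let $P(t,a)=\frac3{2000}t^2+\frac1{100}ta+\frac9{50}a^2$, a positive definite quadratic form. The sum of the terms following the square is then at least
$$
P(t,a)-\tfrac{13}{200}t\ell^2-\tfrac58a\ell^2+\tfrac{99}{100}\ell^4=P\left(t-\tfrac{35}2\ell^2,\,a-\tfrac54\ell^2\right)+\tfrac{49}{1600}\ell^4\geq\ep\left(|T|^4+\ell^4\right).
$$
Since $|E|+|B_V|\leq C(|T|^2+\ell^2)$, this proves (i).

(ii) The previous computation is purely algebraic. Taking $V=0$ and $\ell=0$ in it, we see that the terms of $D_{-2}X_-$ not containing $\sigma$ add up to at least $\ep(|K|^2+|T|^4)$.
The same holds for $D_4X_+$, because \eqref{table} and Lemma \ref{algebra} give
\begin{align*}
D_4X_+={}&32\left|K-\tfrac18A_0+\tfrac12N\right|^2+\tfrac{11}{48}t^2-\tfrac{137}8ta+\tfrac{4755}{14}a^2+\tfrac{85}2b\\
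&+\sigma\left(\tfrac54t-\tfrac{567}2a\right),
\end{align*}
and $(\frac{137}8)^2<300<4\cdot\frac{11}{48}\cdot\frac{4755}{14}$. The terms containing $\sigma$ are handled by Young's inequality.
\end{proof}

Suppose now that $g$ is complete and that $\al=df$, as is the case on the universal covering. Set $w=e^{-2f}$. From \eqref{hess},
\begin{equation}\label{lapw}
\Delta w=\left(\tfrac1{12}t-a+7\sigma\right)w,\qquad \Delta w^{5/4}=\tfrac5{48}(t+84\sigma)\,w^{5/4}.
\end{equation}
Let $\eta$ be a compactly supported Lipschitz function and let $k\in\{-2,4\}$. We multiply Lemma \ref{pointwise}(ii) by $e^{kf}\eta^2$ and integrate by parts.
As $|X_\pm|\leq C|T|(|K|+|T|^2)$, we obtain
\begin{equation}\label{cut2}
\int_Me^{kf}\left(|K|^2+|T|^4\right)\eta^2\leq C\int_Me^{kf}\left(|T|^2|\nabla\eta|^2+\sigma^2\eta^2\right).
\end{equation}
Replacing $\eta$ with $\eta^2$ and using Young's inequality, we also get
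\begin{equation}\label{cut4}
\int_Me^{kf}\left(|K|^2+|T|^4\right)\eta^4\leq C\int_Me^{kf}\left(|\nabla\eta|^4+\sigma^2\eta^4\right).
\end{equation}

To exploit these inequalities we have to control the weights. We denote by $\av_B$ the average over a ball $B$.
We shall use the Laplacian and volume comparison theorems, and two further standard facts on complete manifolds with $\Ric\geq6\sigma g$, $\sigma\leq0$ (see \cite{LS,SC}).
They are the Poincar\'e inequality
$$
\int_B|F-\av_BF|^4\leq Cr^4\int_B|\nabla F|^4,\qquad B=B(x,r),
$$
and the mean value inequality $\sup_{B(x,r)}u^p\leq C\av_{B(x,2r)}u^p$, valid for $p>0$ and $u\geq0$ with $\Delta u\geq-\lambda u$.
The constants depend only on $p$ and on upper bounds for $r^2|\sigma|$ and $r^2\lambda$.

\begin{prop}\label{weights}
Let $\f$ be a complete Einstein locally conformal calibrated $G_2$-structure with $\sigma\leq0$ and $\al=df$, and let $x\in M$. Then
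\begin{equation}\label{growth}
\int_Mw\,e^{-\ell_0d(x,\cdot)}<\infty\qquad\text{whenever $\ell_0>0$ and $\ell_0\geq40\sqrt{|\sigma|}$.}
\end{equation}
Moreover, for $R>0$ and a constant $C$ depending only on an upper bound for $R^2|\sigma|$,
\begin{gather}
\sup_{B(x,2R)}w\leq C\av_{B(x,R)}w,\label{doubling}\\
\av_{B(x,R)}w^{-2}\leq C\left(\av_{B(x,R)}w\right)^{-2}.\label{inverse}
\end{gather}
\end{prop}

\begin{proof}
Let $\rho=(d(x,\cdot)^2+\frac19)^{1/2}$. Then $|\nabla\rho|^2=1-\frac1{9\rho^2}$ almost everywhere, and $\Delta\rho\leq m:=7/\rho+6\sqrt{|\sigma|}$ in the sense of distributions.
Given $L\geq4$ and $j\geq\max\{5,40L\sqrt{|\sigma|}\}$, define on $\{\rho<L\}$
$$
h=(L-\rho)^j,\qquad \ell=\frac j{L-\rho},\qquad V=-\nabla\log h=\ell\,\nabla\rho,\qquad \chi=h\ell^2,
$$
and extend $h$ and $\chi$ by zero. Since $\chi V=-\frac j{j-2}\nabla\chi$ and $w\al=-\frac12\nabla w$, we have
\begin{gather*}
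\int wh\left(D_{-2}Z-\la V,Z\ra\right)=\int\dv(whZ)=0,\\
\int w\chi\la V,\al\ra=-\frac j{2(j-2)}\int\chi\Delta w,\qquad \int w\chi\left(a-\tfrac1{12}t\right)\leq-\int\chi\Delta w,
\end{gather*}
the last by \eqref{lapw}. Thus, integrating Lemma \ref{pointwise}(i) against $wh$ and noting that $1+\frac j{2(j-2)}\geq\frac32$, we find
$$
\int\chi\Delta w\leq\frac56\int wh\ell^4.
$$
On the other hand, $\chi=j^2(L-\rho)_+^{j-2}$ satisfies $\Delta\chi\geq(|\nabla\rho|^2-5/j-m/\ell)\,h\ell^4$ in the sense of distributions. As $\ell\geq j/L$, it follows that
\begin{equation}\label{key}
\int_M\left(\frac16-\frac1{9\rho^2}-\frac{5+Lm}j\right)\left(1-\frac\rho L\right)_+^{j-4}w\leq0.
\end{equation}

To prove \eqref{growth}, rescale so that $\ell_0=40$, whence $|\sigma|\leq1$, and take $j=40L$. The first factor in \eqref{key} is uniformly bounded.
Since $\frac16-\frac6{40}=\frac1{60}$, it is larger than $\frac1{100}$ outside a fixed ball for all large $L$. Letting $L\to\infty$, Fatou's lemma gives $\int we^{-40\rho}<\infty$.

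For the other two assertions, rescale so that $R=1$. Take $L=4$ and fix $j$ large, depending on the bound for $|\sigma|$.
Since $\frac16-\frac1{10}=\frac1{15}$, the first factor in \eqref{key} is then larger than $\frac1{30}$ outside $B(x,1)$.
Hence $\int_{B(x,2)}w\leq C\int_{B(x,1)}w$. By scaling, the same doubling property holds on all balls of bounded radius.
Together with the mean value inequality for $u=w^{5/4}$ and $p=\frac45$, which applies by \eqref{lapw}, it gives \eqref{doubling}.

It remains to prove \eqref{inverse}. We add a constant to $f$ so that $\av_{B(x,1)}w=1$, and we normalize the measure so that $B(x,1)$ has measure one.
By iterating the doubling property, we find $\nu>0$ such that $\av_Bw\geq r^\nu/C$ for every ball $B$ of radius $r\leq1$ centred in $B(x,4)$.
Let $F=e^f=w^{-1/2}$ and $\mu_B=\av_B(Fw)/\av_Bw$. Then $\mu_B\leq(\av_Bw)^{-1/2}$ by the Cauchy--Schwarz inequality, and
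$|\mu_B-\av_BF|\leq C\av_B|F-\av_BF|$ by \eqref{doubling}. The Poincar\'e inequality now yields
$$
\int_BF^4\leq Cr^4\int_B|\nabla F|^4+Cr^{-2\nu}.
$$
We conclude with an absorption argument as in \cite{Si}. Call $B(y,r)$ admissible if $d(x,y)+4r\leq4$, and let $\Theta<\infty$ be the supremum of
$r^{2\nu}\int_{B(y,r)}F^4$ over the admissible balls. Given $\delta\in(0,\frac12)$, cover an admissible ball $B(y,r)$ by the balls of radius $\delta r$ centred at
a maximal $\delta r$-separated subset. Their overlap is bounded independently of $\delta$.
Summing the last inequality over them, and applying \eqref{cut4} with $k=4$ to $|\nabla F|^4=e^{4f}a^2$, we get
$$
\int_{B(y,r)}F^4\leq C\delta^4r^4\int_{B(y,3r/2)}|\nabla F|^4+C_\delta r^{-2\nu}\leq C\delta^4\int_{B(y,2r)}F^4+C_\delta r^{-2\nu}.
$$
The ball $B(y,2r)$ is covered by a bounded number of balls of radius $r/2$ centred in it, and these are admissible. Therefore $\Theta\leq C\delta^4\Theta+C_\delta$.
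Choosing $\delta$ small we obtain $\Theta\leq C$, and \eqref{inverse} follows because $B(x,1)$ is admissible.
\end{proof}

We can now prove the first main result.

\begin{teo}\label{main}
Let $M$ be a seven-dimensional manifold endowed with a complete Einstein locally conformal calibrated $G_2$-structure $\f$. Then
\begin{equation}\label{mainineq}
\Scal(g_\f)\leq-\frac1{10}\,\|[\tau_1]\|^2.
\end{equation}
Moreover, there is a universal constant $C$ such that
\begin{equation}\label{morrey}
\av_{B(x,R)}|T|^4\leq CR^{-4}
\end{equation}
for all $x\in M$ and all $R>0$ with $R^2|\Scal(g_\f)|\leq1$.
\end{teo}

\begin{proof}
On the universal covering $\widetilde M$ we have $\al=df$. If $\sigma>0$, then $\widetilde M$ is compact by Myers' theorem, while $\Delta w^{5/4}>0$ by \eqref{lapw}.
This is impossible, so $\sigma\leq0$, as already follows from \cite{FR}.

Let $\gamma$ be a closed curve based at $x$, oriented so that $I:=-\int_\gamma\al\geq0$. Lift its $n$-th iterate to a path from $\tilde x$ to $\tilde x_n$.
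Then $d(\tilde x,\tilde x_n)\leq nL(\gamma)$ and
$$
\int_{B(\tilde x_n,1)}w=e^{2nI}\int_{B(\tilde x,1)}w.
$$
By \eqref{growth}, $2I\leq\ell_0L(\gamma)$ for every $\ell_0>40\sqrt{|\sigma|}$. Hence $\|[\tau_1]\|^2\leq400|\sigma|\leq10\,|\Scal(g_\f)|$, which is \eqref{mainineq}.

On $\widetilde M$, normalize $f$ so that $\av_{B(\tilde x,4R)}w=1$. Since $1\leq w+w^{-2}$, inequality \eqref{cut4} for $k=-2$ and $k=4$, together with \eqref{inverse},
gives $\av_{B(\tilde x,2R)}|T|^4\leq CR^{-4}$. Let $n$ be the number of lifts of $x$ in $B(\tilde x,R)$.
Each point of $B(x,R)$ has at least $n$ lifts in $B(\tilde x,2R)$ and at most $n$ lifts in $B(\tilde x,R/2)$. So
$$
\av_{B(x,R)}|T|^4\leq\frac1{\Vol B(\tilde x,R/2)}\int_{B(\tilde x,2R)}|T|^4,
$$
and \eqref{morrey} follows by volume comparison.
\end{proof}

\begin{corol}\label{exact}
A complete Einstein locally conformal calibrated $G_2$-structure with non-negative scalar curvature is Ricci-flat and globally conformal to a calibrated $G_2$-structure.
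Its torsion satisfies \eqref{morrey} for every $R>0$.
\end{corol}

\section{Rigidity in the Ricci-flat case}\label{rigidity}

In this section, we give conditions which force the structures of Corollary \ref{exact} to be parallel.
We fix $o\in M$ and write $r=d(o,\cdot)$ and $B_R=B(o,R)$. Constants are now allowed to depend on $\f$ and $o$.

Recall from \cite{LY} that, on a complete manifold with $\Ric\geq0$, the heat kernel $H_s=H(s,o,\cdot)$ satisfies
\begin{equation}\label{heat}
\frac{e^{-r^2/3s}}{C\Vol B_{\sqrt s}}\leq H_s,\qquad H_s+\sqrt s\,|\nabla H_s|+s|\partial_sH_s|\leq\frac{Ce^{-r^2/5s}}{\Vol B_{\sqrt s}}.
\end{equation}

\begin{teo}\label{liouville}
Let $M$ be a seven-dimensional manifold endowed with a complete Einstein locally conformal calibrated $G_2$-structure $\f$ with $\Scal(g_\f)\geq0$.
Then $\f$ is parallel as soon as one of the following conditions holds:
\begin{enumerate}
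\item[(i)] $\int_1^\infty(R/\Vol B_R)^{1/3}dR=\infty$, as is the case when $\Vol B_R=O(R^4)$;
\item[(ii)] $\int_M|T|^p<\infty$ for some $p\in(0,\frac72]$;
\item[(iii)] $|T|=o(r^{-2})$, or $|T|=O(r^{-2})$ and $\Vol B_R=o(R^7)$.
\end{enumerate}
\end{teo}

\begin{proof}
By Corollary \ref{exact}, $\sigma=0$ and $\al=df$. So \eqref{doubling}, \eqref{inverse} and \eqref{morrey} hold on $M$ uniformly in $R$. Also, $\Vol B_R\leq CR^7$.

Assume (i). By \eqref{doubling} and \eqref{inverse}, $\int_{B_R}e^{4f}\leq Ce^{4f(o)}\Vol B_R$. The numbers
$\lambda_i=(2^{4i}/\Vol B_{2^{i+1}})^{1/3}$ have infinite sum. For $m<n$, put $\Lambda=\sum_{i=m}^n\lambda_i$.
Let $\eta$ be the function of $r$ which equals one on $B_{2^m}$, decreases linearly by $\lambda_i/\Lambda$ on $[2^i,2^{i+1}]$ for $m\leq i\leq n$, and vanishes afterwards. By \eqref{cut4},
$$
\int_{B_{2^m}}e^{4f}|T|^4\leq C\sum_{i=m}^n(\lambda_i/\Lambda)^4\lambda_i^{-3}=C\Lambda^{-3}.
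$$
Letting $n\to\infty$, and then $m\to\infty$, we get $T=0$.

Assume now that (ii) or (iii) holds and that $T\not\equiv0$. By the first part, the $\lambda_i$ are bounded, so $\Vol B_R\geq R^4/C$ for $R\geq1$.
By \eqref{doubling} and \eqref{cut4}, the integral of $w(1+|K|^2+|T|^4)$ over $B_R$ grows at most polynomially.
In view of \eqref{heat}, this justifies the differentiations under the integral sign and the integrations by parts below. We reach a contradiction in three steps.

\smallskip
{\it Step 1: $w$ is bounded.} In both cases $\int_M|T|^p<\infty$ for some $p\leq\frac{15}4$. From $|T|^{15/4}\leq|T|^p+|T|^4$, the lower volume bound and \eqref{morrey},
we get $\av_{B_R}|T|^{15/4}\leq CR^{-4}$. Hence $\av_{B_R}t\leq CR^{-32/15}$ for $R\geq1$.
Let $U(s)=\int_MH_sw$. By \eqref{doubling} and \eqref{heat}, the supremum of $w$ on $B_{2^i\sqrt s}$ is at most $C^{i+1}U(s)$ for all $i\geq0$.
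Using \eqref{lapw} and splitting $M$ into dyadic annuli, we obtain for $s\geq1$
$$
U'(s)\leq\frac1{12}\int_MH_s\,wt\leq s^{-16/15}\,U(s)\sum_{i\geq0}C^{i+1}e^{-4^{i-1}/5}.
$$
The series converges and $s^{-16/15}$ is integrable at infinity. So $U$ is bounded, and therefore so is $w$.

\smallskip
{\it Step 2: $\int_{B_R}w|T|^3=o(R)$.} Under (iii), this follows from Step 1 by summing over dyadic annuli.
Under (ii) with $p>3$, H\"older's inequality gives, for $R\geq R_0\geq1$,
$$
\int_{B_R\setminus B_{R_0}}|T|^3\leq CR^{7-21/p}\left(\int_{M\setminus B_{R_0}}|T|^p\right)^{3/p}.
$$
This suffices, because $7-21/p\leq1$ and $R_0$ is arbitrary. If $p\leq3$, then $\int_{B_R}|T|^2\leq CR^{7/3}$ for $R\geq1$.
Indeed, for $p\geq2$ this is H\"older's inequality, and for $p<2$ it follows from \eqref{morrey} and $|T|^2\leq R^{3/2}|T|^p+R^{-3/2}|T|^4$.
Now \eqref{cut2} gives $\int_{B_R}w|T|^4\leq CR^{1/3}$, and we conclude using $|T|^3\leq|T|^p+|T|^4$.

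\smallskip
{\it Step 3.} By \eqref{hess}, $K\al=\frac12\nabla a+(\frac12a+\frac1{168}t)\al$. Consequently,
$$
wX_-=\tfrac12\nabla(wa)+wX',\qquad |X'|\leq C|T|^3.
$$
Let $\Phi(s)=\int_MH_s\,wa$. By Step 1, \eqref{morrey} and \eqref{heat}, we have $0\leq\Phi(s)\leq C/s$.
Integrating the inequality $\dv(wX_-)\geq\ep w|T|^4$ of Lemma \ref{pointwise}(ii) against $H_s$, we get
$$
\frac12\Phi'(s)\geq\ep\int_MH_s\,w|T|^4-C\int_M|\nabla H_s|\,w|T|^3.
$$
Since $T\not\equiv0$, the first integral is at least $(C\Vol B_{\sqrt s})^{-1}$ for large $s$. By Step 2 and \eqref{heat}, the second one is at most
$$
\frac C{\sqrt s\,\Vol B_{\sqrt s}}\sum_{i\geq0}e^{-4^{i-1}/5}\int_{B_{2^i\sqrt s}}w|T|^3=\frac{o(1)}{\Vol B_{\sqrt s}}.
$$
Thus $\Phi'(s)>0$ for all large $s$, which contradicts $0\leq\Phi(s)\leq C/s$.
\end{proof}

When the volume is infinite, the sign assumption can be dropped in (ii).

\begin{corol}\label{infinite}
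A complete Einstein locally conformal calibrated $G_2$-structure with infinite volume and $\int_M|T|^p<\infty$ for some $p\in(0,\frac72]$ is parallel.
\end{corol}

\begin{proof}
By Theorem \ref{liouville}, it is enough to exclude, after rescaling, that $\Scal(g_\f)=-1$. By volume comparison, a maximal family of disjoint unit balls has infinite total volume.
So it contains a sequence of balls $B$ along which $\av_B|T|^p\to0$. By \eqref{morrey} and H\"older's inequality, $\av_B|T|^2\to0$ as well.
We integrate \eqref{scal} against a cut-off function supported in $B$ and equal to one on the concentric ball of radius $\frac12$. This gives
$1\leq C\av_B(|T|+|T|^2)$, a contradiction.
\end{proof}

\section{Complete non-parallel examples}\label{examples}

In this section, after recalling some facts on $\SU(3)$-invariant structures of cohomogeneity one, we show that the exponent $\frac72$ and the rate $r^{-2}$ in Theorem \ref{liouville} cannot be improved.

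The complement of the zero section in $\Lambda^2_-\CP^2=\SU(3)\times_{{\rm U}(2)}\R^3$ is $(0,\infty)\times\SU(3)/T^2$.
The isotropy representation of $\SU(3)/T^2$ is the sum of three inequivalent planes, with invariant metrics $g_i$ and area forms $\omega_i$.
We normalize them as Cleyton and Swann do in \cite{CS}. There is then an invariant complex volume form whose components $\psi_\pm$ satisfy
$$
d\omega_i=\tfrac12\psi_+,\qquad d\psi_+=0,\qquad d\psi_-=-2(\omega_1\W\omega_2+\omega_2\W\omega_3+\omega_3\W\omega_1).
$$
By means of the normal exponential map of the zero section, every complete invariant metric on $\Lambda^2_-\CP^2$ can be written as
\begin{equation}\label{metric}
g=dr^2+f_1^2g_1+f_2^2g_2+f_3^2g_3,
\end{equation}
where now $r$ is the radial coordinate of the fibres and the $f_i$ are positive functions of $r>0$. Away from the zero section, $g$ is induced by the $G_2$-structure
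\begin{equation}\label{form}
\f=\left(f_1^2\omega_1+f_2^2\omega_2+f_3^2\omega_3\right)\W dr+f_1f_2f_3\,\psi_+.
\end{equation}
With $(i,j,k)$ running over the cyclic permutations of $(1,2,3)$, one has \cite{CS}
\begin{equation}\label{dform}
\begin{aligned}
d\f&=\left(\tfrac12(f_1^2+f_2^2+f_3^2)-(f_1f_2f_3)'\right)\psi_+\W dr,\\
d*\f&=\sum\left((f_j^2f_k^2)'-2f_1f_2f_3\right)\omega_j\W\omega_k\W dr.
\end{aligned}
\end{equation}
The complete parallel $G_2$-structure $\f_{BS}$ of Bryant and Salamon \cite{BS} is of the form \eqref{form}. We denote its metric by $g_{BS}$.

Chi \cite{Chi} proved that $g_{BS}$ belongs to a continuous one-parameter family of smooth, complete, Ricci-flat metrics \eqref{metric} on $\Lambda^2_-\CP^2$.
All of them except $g_{BS}$ have generic holonomy, and all of them are asymptotic to the Ricci-flat cone over the normal Einstein metric of $\SU(3)/T^2$,
so that $f_i/r\to\frac12$ as $r\to\infty$.

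\begin{teo}\label{sharp}
Every metric $g\neq g_{BS}$ in Chi's family is induced by a smooth, non-parallel, locally conformal calibrated $G_2$-structure on $\Lambda^2_-\CP^2$.
Its torsion satisfies $|T|=O(r^{-2})$, and hence $\int|T|^p<\infty$ for every $p>\frac72$.
\end{teo}

\begin{proof}
Let $G$ be the positive $g_{BS}$-symmetric endomorphism field such that $g=g_{BS}(G\cdot,G\cdot)$. It is smooth on the whole manifold, so
$\f=\f_{BS}(G\cdot,G\cdot,G\cdot)$ is a smooth $G_2$-structure inducing $g$. For $r>0$, $G$ fixes $\partial_r$ and is a multiple of the identity on each of the three planes.
Hence $\f$ is given by \eqref{form}. By \eqref{dform}, $d\f$ is a multiple of $dr\W\f$ there.
So the torsion forms $\tau_0$ and $\tau_3$ of \cite{Br} vanish on a dense set, and therefore everywhere.
Thus $\f$ is locally conformal calibrated. It is not parallel, because the holonomy of $g$ is not contained in $G_2$.

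To estimate the torsion, we use the components of the equation $\Ric(g)=0$ tangent to the orbits, which are
$$
\left(f_1^2f_2^2f_3^2\,\frac{f_i'}{f_i}\right)'=\frac14\left(6f_j^2f_k^2+f_i^4-f_j^4-f_k^4\right).
$$
Integrating them and using $f_i/r\to\frac12$, we get $rf_i'/f_i\to1$. Write $f_i=\frac r2e^{x_i}$ and denote by a dot the derivative with respect to $\log r$.
Then $\xi=(x,\dot x)\in\R^6$ tends to zero, and
$$
\ddot x_i+(1+\dot x_i)\big(5+2(\dot x_1+\dot x_2+\dot x_3)\big)=6e^{-2x_i}+e^{2(x_i-x_j-x_k)}-e^{2(x_j-x_k-x_i)}-e^{2(x_k-x_i-x_j)}.
$$
The linearization of this system at the origin is $\ddot y+5\dot y+4y=0$ for $y=x_i-x_j$, and $\ddot y+11\dot y+10y=0$ for $y=x_1+x_2+x_3$.
It is therefore diagonalizable, with eigenvalues $-1$, $-4$ and $-10$.
In a Euclidean norm for which an eigenbasis is orthonormal, we have $\la\xi,\dot\xi\ra\leq-|\xi|^2+C|\xi|^3$ for large $r$.
This gives first $|\xi|=O(r^{-1/2})$ and then $|\xi|=O(r^{-1})$. Since $d*\f$ determines $\tau_1$ and $\tau_2$, \eqref{dform} yields
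$$
|T|\leq C|d*\f|\leq\frac Cr\sum\left|2+\dot x_j+\dot x_k-2e^{x_i-x_j-x_k}\right|=O(r^{-2}).
$$
The last assertion follows because the orbit at distance $r$ has volume $O(r^6)$.
\end{proof}

We conclude with an example showing that the Lee form need not be exact when the scalar curvature is negative.

\begin{ex}
Let $\f_0$ be the standard $G_2$-structure of $\R^7$. On the half-space $\{x_7>0\}$, the form $\f=x_7^{-3}\f_0$ is the locally conformal parallel structure described at the end of \cite{FR}.
It induces the hyperbolic metric, with $\Scal(g_\f)=-42$, and its Lee form $\tau_1=-dx_7/x_7$ has unit length.
It descends to the quotient by the dilation $x\mapsto2x$, which is complete. Integrating $\tau_1$ along the image of the $x_7$-axis, we find $\|[\tau_1]\|=1$.
Hence the best constant in \eqref{mainineq} lies between $\frac1{10}$ and $42$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Br} R.~L. Bryant, Some remarks on $G_2$-structures, {\em Proceedings of G\"okova Geometry-Topology Conference 2005}, G\"okova, 2006, 75--109.

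\bibitem{BS} R.~L. Bryant, S.~M. Salamon, On the construction of some complete metrics with exceptional holonomy, {\em Duke Math. J.} {\bf 58} (1989), 829--850.

\bibitem{Chi} H. Chi, Invariant Ricci-flat metrics of cohomogeneity one with Wallach spaces as principal orbits, {\em Ann. Global Anal. Geom.} {\bf 56} (2019), 361--401.

\bibitem{CI} R. Cleyton, S. Ivanov, On the geometry of closed $G_2$-structures, {\em Comm. Math. Phys.} {\bf 270} (2007), 53--67.

\bibitem{CI2} R. Cleyton, S. Ivanov, Curvature decomposition of $G_2$-manifolds, {\em J. Geom. Phys.} {\bf 58} (2008), 1429--1449.

\bibitem{CS} R. Cleyton, A. Swann, Cohomogeneity-one $G_2$-structures, {\em J. Geom. Phys.} {\bf 44} (2002), 202--220.

\bibitem{FR} A. Fino, A. Raffero, Einstein locally conformal calibrated $G_2$-structures, {\em Math. Z.} {\bf 280} (2015), 1093--1106.

\bibitem{FR2} A. Fino, A. Raffero, Coupled $\SU(3)$-structures and supersymmetry, {\em Symmetry} {\bf 7} (2015), 625--650.

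\bibitem{GS} B. Gidas, J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, {\em Comm. Pure Appl. Math.} {\bf 34} (1981), 525--598.

\bibitem{LS} P. Li, R. Schoen, $L^p$ and mean value properties of subharmonic functions on Riemannian manifolds, {\em Acta Math.} {\bf 153} (1984), 279--301.

\bibitem{LY} P. Li, S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, {\em Acta Math.} {\bf 156} (1986), 153--201.

\bibitem{LW} J.~D. Lotay, Y. Wei, Laplacian flow for closed $G_2$ structures: Shi-type estimates, uniqueness and compactness, {\em Geom. Funct. Anal.} {\bf 27} (2017), 165--233.

\bibitem{MU} V. Manero, L. Ugarte, Einstein warped $G_2$ and ${\rm Spin}(7)$ manifolds, {\em Comm. Math. Phys.} {\bf 369} (2019), 637--673.

\bibitem{Pa} A. Payne, Closed $G_2$-structures with negative Ricci curvature, arXiv:2310.19553.

\bibitem{SC} L. Saloff-Coste, {\em Aspects of Sobolev-type inequalities}, London Math. Soc. Lecture Note Ser. 289, Cambridge University Press, 2002.

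\bibitem{Si} L. Simon, Schauder estimates by scaling, {\em Calc. Var. Partial Differential Equations} {\bf 5} (1997), 391--407.

\end{thebibliography}

\end{document}
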